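\documentclass[12pt,centertags,oneside]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ine}{Ine}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\GL}{GL}

\title[Non-finite generation and real forms]{A short construction of projective varieties with non-finitely generated discrete automorphism group and infinitely many real forms}
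\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14J50, 14P05}

\begin{document}

\begin{abstract}
Dinh, Oguiso and Yu proved that in every dimension $n\ge 3$ some smooth projective rational variety has a discrete, non-finitely generated automorphism group and infinitely many real forms. They also determined the Kodaira dimensions in which these properties occur. We give a short, self-contained proof of their theorem. All our examples come from one group acting on one rational surface, which we study using only the involution $(x,y)\mapsto(-x,-y)$ and one explicit Cremona transformation.
\end{abstract}

\maketitle

\section{Introduction}

The following two finiteness problems remained open for a long time.

\begin{question}\label{quest}
Consider a smooth complex projective variety $V$.
\begin{enumerate}
\item If $\Aut(V)$ is discrete, must it be finitely generated?
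\item Must the real forms of $V$ fall into finitely many isomorphism classes?
\end{enumerate}
\end{question}

Lesieutre \cite{Le18} found a sixfold for which both answers are negative. Dinh and Oguiso \cite{DO19} then found examples in all dimensions $\ge 2$, and Dinh, Oguiso and Yu \cite{DOY22} found rational examples in all dimensions $\ge 3$. Later work has concentrated on surfaces. There are rational surfaces with infinitely many real forms \cite{DOY23}, blown-up Enriques surfaces for which both answers are negative \cite{DGLOWY25}, and rational surfaces with discrete, non-finitely generated automorphism group \cite{DOYZ26}.

Our purpose is to give a simpler proof of the main theorem of \cite{DOY22}. We first fix the terminology.

\begin{definition}
Let $V$ be a smooth complex projective variety.
\begin{enumerate}
\item A \emph{real form} of $V$ is an $\R$-scheme whose base change to $\C$ is isomorphic to $V$. Real forms are counted up to isomorphism over $\R$. When one of them has been fixed, we say that $V$ is \emph{defined over $\R$}, and we write $c$ for the complex conjugation of $V$ and $V(\R)$ for its fixed set. An automorphism is \emph{real} if it commutes with $c$.
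\item The group $\Aut(V)$ is locally algebraic, with countably many components. It is \emph{discrete} if its identity component $\Aut_0(V)$ is trivial, or equivalently, if it is countable.
\item We write $\kappa(V)$ for the Kodaira dimension of $V$.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Thm.~1.3]{DOY22}}]\label{main}
Let $n\ge 3$ be an integer.
\begin{enumerate}
\item Some smooth complex projective rational $n$-fold has a discrete, non-finitely generated automorphism group and infinitely many real forms.
\item Every smooth complex projective $n$-fold $V$ for which $\Aut(V)/\Aut_0(V)$ is not finitely generated satisfies $\kappa(V)\le n-2$.
\item Each $\kappa\in\{-\infty,0,1,\dots,n-2\}$ is the Kodaira dimension of a smooth complex projective $n$-fold having a discrete, non-finitely generated automorphism group and infinitely many real forms.
\end{enumerate}
\end{theorem}

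The proof in \cite{DOY22} starts from two different surfaces, and takes the essential facts about their automorphisms from \cite{Le18} and \cite{DO19}. The surfaces of \cite{DOY23, DOYZ26} also rest on \cite{DO19}, where the automorphisms are produced by Kodaira's theory of elliptic fibrations and the key involution has a fixed curve of genus $4$. We use none of these results. The simplification has three sources.
\begin{itemize}
\item On the blow-up $S$ of $\P^1\times\P^1$ at $\{-1,0,1,\infty\}^2$, the \emph{linear} involution $(x,y)\mapsto(-x,-y)$ already suffices. Its conjugates are told apart by the formula for the product of the roots of a polynomial (Lemma \ref{centralizer}). No elliptic fibration is needed.
\item The group $G$ that we use is the pointwise stabilizer of a curve. In dimension $\ge 3$, a pointwise stabilizer becomes a finite index subgroup of the full automorphism group after blowing up finitely many distinct points (Lemmas \ref{blowup} and \ref{points}). So there are no tangent directions or iterated blow-ups to keep track of.
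\item The same group $G$ serves in every Kodaira dimension. For $\kappa\ge0$ we use a bundle whose fibre is the K3 double cover of $S$ and whose monodromy is the covering involution. Only automorphisms commuting with this involution survive, so neither the Torelli theorem nor the Picard lattice of the K3 surface is needed.
\end{itemize}

Several ideas are borrowed. Detecting non-finite generation by affine maps of an invariant rational curve, and obtaining real forms from conjugacy classes of involutions, are both due to Lesieutre \cite{Le18}. The closest earlier construction is that of \cite{DOY23}, building on \cite{DO19}. It also uses a sixteen-point blow-up of $\P^1\times\P^1$, the conjugates of one involution by the powers of one automorphism, and the pointwise stabilizer of an exceptional curve, which is cut out by a very general point in the way suggested in \cite{Le18}. Lemma \ref{blowup} is known \cite{LL19, Sa26}. For Theorem \ref{main} (2), the argument of \cite{DOY22} is already short, and we follow it.

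\begin{remark}
The points that we blow up are very general real points. Hence our argument gives no examples over number fields, and does not recover the variant in positive characteristic noted in \cite[Rem.~1.4]{DOY22}. Neither is part of Theorem \ref{main}.
\end{remark}

Besides textbook algebraic geometry, the examples require only the next two classical facts; see \cite[p.~181, Cor.~1]{Su82} and \cite[Chap.~III, \S1.3]{Se02}. The further classical results used for Theorem \ref{main} (2) are stated in Section \ref{sect4}.

\begin{theorem}\label{schreier}
A finite index subgroup of a finitely generated group is finitely generated.
\end{theorem}

\begin{theorem}\label{descent}
The isomorphism classes of real forms of a smooth complex projective variety $V$ correspond bijectively to the anti-holomorphic involutions of $V$, taken up to conjugation by $\Aut(V)$.
\end{theorem}

For closed subsets $Y,Y'$ of a variety $W$, we let $\Aut(W,Y,Y')$ be the group of automorphisms preserving each of $Y$ and $Y'$, and we put
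$$\Ine(W,Y):=\{g\in\Aut(W)\mid g(y)=y \text{ for all } y\in Y\}.$$

\section{The rational surface}\label{sect2}

In this section we introduce the group $G$ and prove the two properties of it that we need (Proposition \ref{group}).

\begin{definition}
Put $\Lambda:=\{-1,0,1,\infty\}$, and let $(x,y)$ be the affine coordinates of $\P^1\times\P^1$. Let $S$ be the blow-up of $\P^1\times\P^1$ at the sixteen points of $\Lambda\times\Lambda$, with exceptional curves $E_{a,b}$. It is defined over $\R$. Let $D$ be the sum of the proper transforms of the eight lines $x=a$ and $y=b$ ($a,b\in\Lambda$), and let $C\subset D$ be the proper transform of $y=\infty$. We set
$$E:=E_{\infty,\infty},\qquad G:=\Ine(S,E).$$
\end{definition}

The components of $D$ are disjoint and have self-intersection $-4$. We use $x$ as a coordinate on $C$, so that $C\cap E$ is the point $x=\infty$. With $u=1/x$ and $v=1/y$, consider the rational bicanonical form
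\begin{equation}\label{eta}
\eta:=\frac{(dx\wedge dy)^2}{(x^3-x)(y^3-y)}=\frac{(du\wedge dv)^2}{uv(1-u^2)(1-v^2)}.
\end{equation}
It has simple poles along the eight lines and order $2-2=0$ along each $E_{a,b}$. Thus its divisor on $S$ is $-D$.

The equation $w^2=(x^3-x)(y^3-y)$ defines, over $\R$, a smooth double cover $X\to S$ branched along $D$. We write $\theta$ for the covering involution. The $2$-form $dx\wedge dy/w$ has no zeros or poles on $X$, and $X$ is the Kummer K3 surface of the square of the elliptic curve $s^2=x^3-x$. We use only three properties of $X$, shared by all projective K3 surfaces: it has no non-zero holomorphic $1$-form, $\Aut(X)$ is discrete, and every birational self-map of $X$ is an automorphism.

The next proposition is standard for surfaces of this kind; compare \cite{Le18, DOY23}.

\begin{proposition}\label{basic}
The surface $S$ has the following properties.
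\begin{enumerate}
\item $|-2K_S|=\{D\}$. In particular, every automorphism of $S$ preserves $D$.
\item $\Aut(S)$ is countable, and all its elements are real.
\item A birational self-map $g$ of $S$ is an automorphism if and only if $g^*\eta=\lambda\eta$ for a constant $\lambda$. In that case $|\lambda|=1$, and $g$ lifts to an automorphism of $X$ commuting with $\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A member of $|-2K_S|=|D|$ has negative intersection with each component of $D$. So it contains $D$, and therefore equals $D$.

(2) An automorphism acting trivially on $\Pic(S)$ preserves each $E_{a,b}$. It descends to an automorphism of $\P^1\times\P^1$ fixing $\Lambda\times\Lambda$ pointwise, so it is the identity. Thus $\Aut(S)$ acts faithfully on $\Pic(S)\simeq\Z^{18}$ and is countable. Since $\Pic(S)$ is generated by curves defined over $\R$, the automorphisms $g$ and $cgc$ act on it in the same way. Hence $g=cgc$.

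(3) If $g$ is an automorphism, then $g^*\eta$ and $\eta$ have the same divisor by (1), so $g^*\eta=\lambda\eta$. The measure $|\eta|$ has finite total mass, because $1/|x^3-x|$ is integrable on $\C$. Hence $|\lambda|=1$.

Conversely, suppose $g^*\eta=\lambda\eta$, and write $g^*(dx\wedge dy)=J\,dx\wedge dy$. Then $w\mapsto\lambda^{-1/2}Jw$ extends $g$ to a birational self-map of $X$ commuting with $\theta$. This map is an automorphism of $X$, so $g$ is an automorphism of $S=X/\langle\theta\rangle$.
\end{proof}

\begin{lemma}\label{affine}
Every $g\in G$ preserves $C$ and acts on it by $x\mapsto\pm x+b$ for some $b\in\R$.
\end{lemma}

\begin{proof}
The point $C\cap E$ is fixed by $g$, and $C$ is the only component of $D$ through it. So $g(C)=C$ and $g|_C(x)=\alpha x+b$, with $\alpha,b$ real by Proposition \ref{basic} (2). After contracting $E$, the map $g$ becomes an automorphism fixing the point $u=v=0$ and every tangent direction there. Its differential at this point is therefore a scalar, and restricting to $v=0$ shows that the scalar is $\alpha^{-1}$. Comparing leading terms in \eqref{eta} gives $g^*\eta=\alpha^{-2}\eta$. Thus $\alpha=\pm1$ by Proposition \ref{basic} (3).
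\end{proof}

We need two explicit automorphisms. The first is
$$\iota(x,y):=(-x,-y),$$
which lifts to $S$ because $-\Lambda=\Lambda$. Its fixed points on $\P^1\times\P^1$ are the four \emph{corners} $\{0,\infty\}^2$, and its differential at each of them is $-\id$. So its fixed locus on $S$ is the union of the four exceptional curves over the corners. In particular $\iota\in G$.

The second comes, as in \cite{Le18}, from an involution which exchanges two pairs of points on each member of a pencil of rational curves.

\begin{lemma}\label{dilation}
There is $f\in\Aut(S,C,E)$ such that $f|_C(x)=(x+1)/2$.
\end{lemma}

\begin{proof}
Put $t:=x(y+1)$. Then $\C(S)=\C(x,t)$ and
$$\eta=\frac{(dx\wedge dt)^2}{t\,(x-1)(x+1)(x-t)(2x-t)}.$$
Consider the birational map
$$\sigma(x,t):=\Big(\frac{-3tx+t(2t+1)}{(t-4)x+3t},\ t\Big).$$
It is a M\"obius transformation in $x$ over $\C(t)$ of trace zero, hence an involution, and it exchanges $1$ with $t/2$ and $-1$ with $t$. So it preserves the divisor of $\eta$ on the projective line over $\C(t)$. Thus $\sigma^*\eta=\varepsilon\eta$ with $\varepsilon\in\C(t)$, and $\sigma^2=\id$ forces $\varepsilon=\pm1$.

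Let $f$ be $\sigma$ followed by the exchange of $x$ and $y$. Then $f^*\eta=\pm\eta$, so $f\in\Aut(S)$ by Proposition \ref{basic} (3). Substituting $t=x(y+1)$, we get
$$f(x,y)=\Big(xR-1,\ \frac{y+1}{R}\Big),\qquad R:=\frac{xy+x+3y-1}{2xy-x+1}=\frac{1+3u+v-uv}{2-v+uv}.$$
In the coordinates $(u,v)$ this reads $\big(u/(R-u),\ vR/(1+v)\big)$. Since $R=1/2$ at $u=v=0$, it is a local isomorphism fixing the origin and preserving $v=0$. Hence $f$ preserves $E$ and $C$. On $C$ we have $xR-1=(x+3)/2-1=(x+1)/2$.
\end{proof}

The following lemma is the key step. The relation used at the end of its proof is a form of the classical theorems of Menelaus and Carnot.

\begin{lemma}\label{centralizer}
If $h\in\Aut(S,C,E)$ commutes with $\iota$, then $h|_C(x)=\pm x$.
\end{lemma}

\begin{proof}
The map $h|_C$ fixes $\infty$ and commutes with $x\mapsto-x$, so $h|_C(x)=\alpha x$ with $\alpha\ne0$. Suppose that $\alpha\neq\pm1$.

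Call the lines $x=0$, $x=\infty$, $y=0$, $y=\infty$ the \emph{sides}. Let $\Delta\subset S$ be the octagon formed by their proper transforms and the exceptional curves over the corners. It consists of the fixed locus of $\iota$ and the components of $D$ meeting that locus. Therefore $h(\Delta)=\Delta$.

The curve $E_{1,\infty}$ meets $\Delta$ only at the point $x=1$ of $C$, transversally. So $h(E_{1,\infty})$ meets $\Delta$ only at the point $x=\alpha$ of $C$, transversally. As $\alpha\notin\Lambda$, the image of $h(E_{1,\infty})$ in $\P^1\times\P^1$ is a curve $\Gamma$. This curve avoids the corners. Apart from one transversal intersection at $(\alpha,\infty)$, it meets the sides only at blown-up points, hence only at points where the coordinate along the side is $\pm1$.

Let $\Gamma$ have bidegree $(d,e)$ and equation $\sum_{i=0}^d\sum_{j=0}^e a_{ij}x^iy^j=0$. The coefficients $a_{00},a_{d0},a_{0e},a_{de}$ are non-zero, since $\Gamma$ avoids the corners. Restrict the equation to $y=0$, $x=0$, $x=\infty$ and $y=\infty$ in turn, and take the product of the roots. We obtain
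$$\frac{a_{00}}{a_{d0}}=\pm1,\qquad \frac{a_{00}}{a_{0e}}=\pm1,\qquad \frac{a_{d0}}{a_{de}}=\pm1,\qquad \frac{a_{0e}}{a_{de}}=\pm\alpha.$$
Hence $\alpha=\pm1$, a contradiction.
\end{proof}

\begin{proposition}\label{group}
The countable group $G$ has the following properties.
\begin{enumerate}
\item It is not finitely generated.
\item It contains infinitely many pairwise non-conjugate involutions.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $f(E)=E$, the involutions $\iota_k:=f^k\iota f^{-k}$ ($k\in\Z$) belong to $G$. From $f^k|_C(x)=1+2^{-k}(x-1)$ we get
$$\iota_k|_C(x)=-x+2-2^{1-k}.$$

(1) Suppose that $g_1,\dots,g_r$ generate $G$. By Lemma \ref{affine}, they act on $C$ by maps $x\mapsto\pm x+b_i$. Then the finitely generated abelian group $\sum_i\Z b_i$ contains all the numbers $2-2^{1-k}$. This is impossible, as these numbers generate $\Z[1/2]$.

(2) Suppose that $g\iota_kg^{-1}=\iota_l$ with $g\in G$. Then $h:=f^{-l}gf^k$ commutes with $\iota$. By Lemmas \ref{affine} and \ref{dilation}, it lies in $\Aut(S,C,E)$ and acts on $C$ by an affine map of slope $\pm2^{l-k}$. So $k=l$ by Lemma \ref{centralizer}.
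\end{proof}

\section{Proof of Theorem \ref{main} (1)}\label{sect3}

We begin with two general lemmas. They lead to a criterion, Proposition \ref{criterion}, which will be used again in Section \ref{sect5}. For the first lemma, compare \cite[Lem.~6.1]{LL19} and \cite[Lem.~2.2]{Sa26}. The second is a variant of \cite[Lem.~3.4]{DOY22} and \cite[Lem.~2.4]{DOY23}.

\begin{lemma}\label{blowup}
Let $W$ be a smooth complex projective variety of dimension $n\ge3$, and let $V\to W$ be the blow-up at a finite set $A$. Then $\Ine(W,A)$ lifts to a finite index subgroup of $\Aut(V)$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set of divisors $F\subset V$ isomorphic to $\P^{n-1}$ with normal bundle $\mathcal O(-1)$. If distinct $F,F'\in\mathcal F$ met, then $F\cap F'$ would contain a curve $\gamma$, because $n\ge3$. We would have $F\cdot\gamma<0$, since $\gamma\subset F$. We would also have $F\cdot\gamma>0$, since $F|_{F'}$ is a non-zero effective divisor on a projective space. So the members of $\mathcal F$ are pairwise disjoint. Intersecting with a line in each of them shows that their classes in $\NS(V)$ are linearly independent. Hence $\mathcal F$ is finite.

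As $\Aut(V)$ permutes $\mathcal F$, the automorphisms preserving each exceptional divisor of $V\to W$ form a subgroup of finite index. These are exactly the lifts of the elements of $\Ine(W,A)$.
\end{proof}

\begin{lemma}\label{points}
Let $Y\subset W$ be smooth irreducible complex projective varieties defined over $\R$, with $Y(\R)\neq\emptyset$. Then $\Ine(W,Y)=\Ine(W,A)$ for some finite set $A\subset Y(\R)$.
\end{lemma}

\begin{proof}
The set $Y(\R)$ is a real analytic manifold of dimension $\dim Y$, and every proper Zariski closed subset of $Y$ meets it in a set of measure zero. So countably many such subsets cannot cover $Y(\R)$. In particular, $Y(\R)$ is Zariski dense in $Y$.

Choose a finite set $A'\subset Y(\R)$ for which the closed subgroup $H:=\Ine(W,A')$ of $\Aut(W)$ has the smallest possible dimension. Its identity component $H_0$ fixes every point of $Y(\R)$, since otherwise adding that point to $A'$ would lower the dimension. Thus $H_0$ fixes $Y$ pointwise, and for $h\in H$ the closed set $Y^h:=\{y\in Y\mid h(y)=y\}$ depends only on the coset $hH_0$. There are countably many cosets. Choose $a\in Y(\R)$ outside all the sets $Y^h$ that differ from $Y$, and take $A:=A'\cup\{a\}$.
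\end{proof}

\begin{proposition}\label{criterion}
Let $Y\subset W$ be as in Lemma \ref{points}, with $\dim W\ge3$. Assume that $\Ine(W,Y)$ is isomorphic to $G$ and consists of real automorphisms. Then the blow-up $V$ of $W$ at a suitable finite set has a discrete, non-finitely generated automorphism group and infinitely many real forms.
\end{proposition}

\begin{proof}
Blow up the set $A$ given by Lemma \ref{points}. Then $V$ is defined over $\R$, and by Lemma \ref{blowup} we may regard $G$ as a finite index subgroup of $\Aut(V)$ commuting with $c$. So $\Aut(V)$ is countable, hence discrete. It is not finitely generated, by Proposition \ref{group} (1) and Theorem \ref{schreier}.

For the real forms we argue as in \cite[Lem.~13]{Le18}. Let $\iota_k\in G$ be the involutions from Proposition \ref{group} (2). The maps $c\iota_k$ are anti-holomorphic involutions of $V$. No two of them are conjugate under $G$, because $g(c\iota_k)g^{-1}=c(g\iota_kg^{-1})$ for $g\in G$. An orbit of $\Aut(V)$ splits into at most $[\Aut(V):G]$ orbits of $G$, so the $c\iota_k$ lie in infinitely many conjugacy classes under $\Aut(V)$. We conclude by Theorem \ref{descent}.
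\end{proof}

\begin{construction}\label{rational}
Given $n\ge3$, put $m:=n-2$ and
$$W:=S\times\P^m,\qquad Y:=E\times\P^m.$$
Then $W$ is a rational $n$-fold, and $Y\subset W$ satisfies the hypotheses of Lemma \ref{points}.
\end{construction}

\begin{claim}\label{claimrational}
In Construction \ref{rational}, we have $\Ine(W,Y)=G\times\{\id\}$.
\end{claim}

\begin{proof}
The inclusion $\supset$ is clear. Let $\varphi\in\Ine(W,Y)$. As in \cite{DOY22}, we use the linear system $|-2K_W|$. By Proposition \ref{basic} (1) and the K\"unneth formula, the map it defines is the projection to $\P^m$ followed by a Veronese embedding. So $\varphi$ permutes the fibres $S\times\{z\}$. Each fibre meets $Y$, and is therefore preserved. Thus $\varphi$ is a family of automorphisms of $S$ parametrized by $\P^m$. The family is constant because $\Aut(S)$ is discrete. Hence $\varphi=g\times\id$, and $g$ fixes $E$ pointwise.
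\end{proof}

The elements of $G\times\{\id\}$ are real by Proposition \ref{basic} (2). Theorem \ref{main} (1) now follows from Claim \ref{claimrational} and Proposition \ref{criterion}. \qed

\section{Proof of Theorem \ref{main} (2)}\label{sect4}

This section follows \cite[Sect.~4]{DOY22}. Let $V$ be a smooth complex projective $n$-fold. We use three classical results.
\begin{enumerate}
\item[(a)] For every $m\ge1$, the image of $\Aut(V)$ in $\GL(H^0(V,mK_V))$ is finite \cite[Thm.~14.10]{Ue75}.
\item[(b)] The action of $\Aut(V)/\Aut_0(V)$ on $\NS(V)/(\text{torsion})$ has finite kernel (\cite{Fu78, Li78}; see also \cite[Thm.~2.10]{Br18}).
\item[(c)] Every abelian subgroup of $\GL(N,\Z)$ is finitely generated (Mal'cev; see \cite[Chap.~2]{Se83}).
\end{enumerate}

Assume that $\kappa(V)\ge n-1$. Choose $m$ such that the map $V\dashrightarrow B$ defined by $|mK_V|$ is birational to the Iitaka fibration. By (a), a finite index subgroup $H\subset\Aut(V)$ acts trivially on $B$. If $\kappa(V)=n$, the map is birational and $H$ is trivial. If $\kappa(V)=n-1$, then $H$ acts faithfully on the geometric generic fibre. This fibre is an elliptic curve, so the translations have finite index in its automorphism group.

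In both cases $\Aut(V)$ has an abelian subgroup of finite index. By (c), the image of $\Aut(V)$ in $\GL(\NS(V)/(\text{torsion}))$ is finitely generated. By (b), so is $\Aut(V)/\Aut_0(V)$. \qed

\section{Proof of Theorem \ref{main} (3)}\label{sect5}

Rational varieties have Kodaira dimension $-\infty$, so that case is covered by Section \ref{sect3}. Fix $n\ge3$ and $0\le\kappa\le m:=n-2$.

We return to the K3 surface $X$ and its involution $\theta$. Let $\widetilde E\subset X$ be the preimage of $E$. Since $E$ meets $D$ transversally in two points, $\widetilde E\to E$ is a smooth connected double cover, with covering involution $\theta|_{\widetilde E}$. The unique point of $\widetilde E$ over $C\cap E$ is real.

\begin{construction}\label{twisted}
For $1\le i\le m$, put $g_i:=2$ if $i\le\kappa$ and $g_i:=1$ otherwise. Let $B_i$ be the smooth projective curve of genus $g_i$ given by
$$s^2=(z^2+1)(z^{2g_i}+2).$$
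Adjoining $\sqrt{z^2+1}$ gives a connected \'etale double cover $B_1'\to B_1$. All these curves are defined over $\R$ and have real points over $z=0$. Put
$$Z:=B_1\times B_2\times\dots\times B_m,\qquad Z':=B_1'\times B_2\times\dots\times B_m,$$
and let $\tau$ be the covering involution of $Z'\to Z$. It has no fixed points. Define
$$W:=(X\times Z')/\langle\theta\times\tau\rangle,\qquad Y:=(\widetilde E\times Z')/\langle\theta\times\tau\rangle.$$
\end{construction}

Then $\dim W=n$, and $Y\subset W$ satisfies the hypotheses of Lemma \ref{points}. The Kodaira dimension is unchanged by finite \'etale covers and is additive on products, so
$$\kappa(W)=\kappa(X\times Z')=\kappa(Z')=\kappa(Z)=\kappa.$$

\begin{claim}\label{claimtwisted}
In Construction \ref{twisted}, the group $\Ine(W,Y)$ is isomorphic to $G$ and consists of real automorphisms.
\end{claim}

\begin{proof}
Let $\widetilde G$ be the group of elements of $\Ine(X,\widetilde E)$ that commute with $\theta$. By Proposition \ref{basic} (3), each $g\in G$ has two lifts to $X$, which commute with $\theta$ and differ by $\theta$. They restrict to the two covering transformations of $\widetilde E\to E$. So exactly one of them, say $\tilde g$, lies in $\widetilde G$. Thus the natural homomorphism $\widetilde G\to G$ is an isomorphism. Moreover $c\tilde gc\in\widetilde G$ lifts $cgc=g$, so $\tilde g$ is real.

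The maps $\tilde g\times\id_{Z'}$ descend to distinct real elements of $\Ine(W,Y)$. It remains to show that every $\varphi\in\Ine(W,Y)$ is one of them. The fibres of the projection $p:W\to Z$ are copies of $X$. As $X$ has no non-zero holomorphic $1$-form, every morphism $X\to B_i$ is constant. So $p\circ\varphi$ is constant on each fibre. Since each fibre meets $Y$, we get $p\circ\varphi=p$.

By base change, $\varphi$ induces an automorphism of $W\times_ZZ'=X\times Z'$ over $Z'$. This automorphism commutes with $\theta\times\tau$ and fixes $\widetilde E\times Z'$ pointwise. Since $\Aut(X)$ is discrete and $Z'$ is connected, it has the form $\psi\times\id_{Z'}$, and these two properties say that $\psi\in\widetilde G$.
\end{proof}

Blowing up points does not change the Kodaira dimension. Hence Claim \ref{claimtwisted} and Proposition \ref{criterion} complete the proof of Theorem \ref{main} (3). \qed

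\end{document}
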